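\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\KM}{\mathrm{K}^{\mathrm{M}}}
\newcommand{\gr}{{\mathrm{gr}}}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem*{kc}{Koszulity Conjecture}
\newtheorem{mkc}{Module Koszulity Conjecture}
\newtheorem*{thm}{Theorem}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
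\newtheorem*{rem}{Remark}

\begin{document}

\title[Universal Koszulity in dimensions two and three]
{Mod 2 Galois Cohomology is Universally Koszul in Dimension Two,
but not in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We prove that the mod~$2$ Milnor ring of any field of virtual
cohomological dimension at most two is Koszul, and that all its ideals
generated in degree one are Koszul modules.
 The same holds modulo~$3$ in cohomological dimension two, and modulo
any prime for all local and global fields.
 The bound on the dimension is sharp: for every prime, the assertion
about ideals is false for the function field of any complex variety
of dimension at least three.
 We also remove the remaining assumptions from Positselski's module
Koszulity theorems for global fields, and prove Koszulity for a class
of Henselian fields of mixed characteristic and arbitrary dimension.
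\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

\setcounter{subsection}{-1}
\subsection{{}}
 Fix a prime number~$l$ and set $k=\Z/l$.
 For a field $K$, we write $A(K)=\KM(K)/l$ for its Milnor ring
modulo~$l$.
 When $l\ne\chr K$, the norm residue theorem~\cite{Voev} identifies
$A(K)$ with the Galois cohomology algebra
$\bigoplus_n H^n(G_K,\mu_l^{\ot n})$.

 A positively graded algebra $A$ is \emph{Koszul} if
$\Tor^A_{ij}(k,k)=0$ for $i\ne j$.
 A module $M=M_1\oplus M_2\oplus\dotsb$ over it is \emph{Koszul} if
$\Tor^A_{ij}(k,M)=0$ for $j\ne i+1$.
 Let $\Lambda(K)$ be the algebra generated by $K^*/K^{*l}$ with
the relations $\{x,-x\}=0$.
 It is an exterior algebra if $l$~is odd or $\sqrt{-1}\in K$.
 The following conjectures, which grew out of the work of Positselski
and Vishik~\cite{PV}, are due to Positselski
\cite{Pbogom,Pdivis,Pos}.
 In all of them $K$ contains a primitive $l$-root of unity.

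\begin{kc}
 The algebra $A(K)$ is Koszul.
\end{kc}

\begin{mkc}
 If\/ $l$~is odd or $\sqrt{-1}\in K$, then $A_+(K)$ is a Koszul module
over $\Lambda(K)$.
\end{mkc}

\begin{mkc}
 The ideal generated by any element of $A_1(K)$ is a Koszul module
over $A(K)$.
\end{mkc}

\subsection{{}}
 The main theorem of~\cite{Pos} establishes these conjectures for
local and global fields.
 Two questions about global fields and $l=2$ were left open there.
 Module Koszulity Conjecture~2 was proved only for elements $c$ with
$\{c,c\}=0$.
 The extension of Module Koszulity Conjecture~1 to fields without
$\sqrt{-1}$ was obtained for local fields, but not for global ones.

 Later work brought in a stronger property, introduced by
Conca~\cite{Con}.
 An algebra $A$ is \emph{universally Koszul} if every ideal generated
by a subspace of $A_1$ is a Koszul module.
 For $A(K)$, this implies both the Koszulity Conjecture and Module
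Koszulity Conjecture~2.
 Min\'a\v c, Palaisti, Pasini, and T\^an~\cite{MPPT} conjectured it
for fields with finite $K^*/K^{*l}$, and suggested that the finiteness
assumption might be unnecessary.
 They proved it when the maximal pro-$l$ Galois group is of elementary
type (Koszulity in this case is also proved in~\cite{MPQT}).
 Quadrelli~\cite{Qua} proved it when this group has at most two
relations.
 Among results that assume only a bound on the dimension, the closest
to ours is the theorem of P\'al and Quick \cite[Theorem~1.9]{PQ} that
the mod~$2$ cohomology of a field of virtual cohomological
dimension~$\le1$ is Koszul.

\subsection{{}}
 We prove that $A(K)$ is universally Koszul for $l=2$ and any field of
virtual cohomological dimension~$\le2$, and for $l=3$ and any field of
cohomological dimension~$\le2$.
 For arbitrary~$l$, we prove it for the fields of cohomological
dimension~$\le2$ having no extensions of degree prime to~$l$ (such
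fields are the setting of~\cite{PV}), and for all local and global
fields.
 For $l=2$ this covers, for example, the function fields of all complex
and real surfaces.

 It is natural to ask whether the bound on the dimension can be
dropped.
 We show that it cannot even be raised to three.
 For every prime~$l$, the algebra $A(K)$ is \emph{not} universally
Koszul when $K$ is the function field of a complex variety of
dimension~$\ge3$.
 This also gives a negative answer to Palaisti's question
\cite[Section~8, Question~(3)]{Pal} whether the Galois cohomology of
an arbitrary field is a filtered union of finitely generated
universally Koszul algebras.
 The conjecture of~\cite{MPPT} for finite $K^*/K^{*l}$ is not
contradicted.

\subsection{{}}
 We have two further results.
 First, $A_+(K)$ is a Koszul $\Lambda(K)$-module for every global
field and every~$l$.
 Thus both questions left open in~\cite{Pos} have positive answers.
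 Second, Koszulity passes from the residue field to a Henselian
discrete valuation field of mixed characteristic $(0,l)$, and it holds
for all fields of characteristic~$l$ without cyclic extensions of
degree~$l$.
 The former assertion was proved in \cite[Section~3]{Pos} for residue
characteristic different from~$l$.
 In this way we obtain fields of arbitrarily large dimension for which
the Koszulity Conjecture is true although universal Koszulity fails.

 The three conjectures for general fields are neither proved nor
disproved in this paper.
 For $l\ge5$, they are not settled here even for all fields of
dimension two; see the remark in Section~\ref{dim-two}.

\subsection{{}}
 Instead of the Gr\"obner bases of~\cite{Pos}, we use colon ideals, as
in the method of Koszul filtrations~\cite{Con,CTV}.
 The arithmetic input in dimension two is Positselski's description of
annihilator ideals \cite[Corollary~13]{Pdivis}.
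 The counterexample is found among logarithmic differential forms in
characteristic~$l$ and is lifted along an $l$-adic valuation.
 Dyadic valuations on $\C(x_1,\dotsc,x_n)$ were used in a similar way
by Chapman and Tignol~\cite{CT} for a linkage problem.
 The use of the de~Rham complex in Section~\ref{mixed} was suggested by
Positselski's work on closed forms in a disk~\cite{Pdisk}.

 Sections~1 and~2 collect the homological and field-theoretic
preliminaries.
 Dimension two is treated in Section~\ref{dim-two}, and dimension three
in Section~\ref{dim-three}.
 Module Koszulity for global fields is proved in Section~\ref{global}.
 Section~\ref{mixed} deals with characteristic~$l$ and mixed
characteristic.

\Section{Preliminaries on Koszul Modules}

\subsection{Regularity}  \label{regularity}
 All algebras are nonnegatively graded and graded commutative, with
$A_0=k$, and all modules are nonnegatively graded.
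 The components may be infinite-dimensional.
 We write $M(-1)$ for the module $M$ with its grading raised by~$1$.
 Set
$$
 t_i(M)=\sup\{\,j\mid\Tor^A_{ij}(k,M)\ne0\,\},\qquad
 \reg_AM=\sup\nolimits_i\,(t_i(M)-i),
$$
with $\sup\varnothing=-\infty$.
 The algebra $A$ is Koszul if and only if $\reg_Ak=0$.
 A positively graded module $M$ is Koszul if and only if $\reg_AM\le1$.
 A short exact sequence $0\to M'\to M\to M''\to0$ gives the inequalities
\begin{gather*}
 t_i(M)\le\max(t_i(M'),t_i(M'')),\qquad
 t_i(M'')\le\max(t_i(M),t_{i-1}(M')),\\
 t_i(M')\le\max(t_i(M),t_{i+1}(M'')),
\end{gather*}
which will be used without further comment.
 For example, if $B$ is Koszul and $B\to A$ is a morphism of algebras,
then $A_+$ is a Koszul $B$-module if and only if $\reg_BA\le1$.

 Two more facts are clear from the bar complex.
 Upper bounds on regularity pass to filtered inductive limits of
algebras and modules.
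 An algebra with a finite multiplicative filtration is Koszul whenever
its associated graded algebra is.

\subsection{Change of rings}  \label{change}
 The next lemma is a form of a well-known result; see
\cite[Section~6]{Pbogom} and \cite[Section~5 of Chapter~2]{PP}.

\begin{lem}
 Let $B\to A$ be a morphism of algebras with $\reg_BA\le1$.
 Then $\reg_AM\le\reg_BM$ for any $A$-module~$M$.
 In particular, if $B$ is Koszul, then so is~$A$.
\end{lem}

\begin{proof}
 Set $r=\reg_BM$ and $T_q=\Tor^B_q(k,A)$, and consider the spectral
sequence $E^2_{pq}=\Tor^A_p(T_q,M)\Longrightarrow\Tor^B_{p+q}(k,M)$.
 Assume by induction that $t_p(M)\le p+r$ over $A$ for all $p<n$.
 The module $T_q$ lies in degrees $\le q+1$, so for $p<n$ the term
$E^2_{pq}$ lies in degrees $\le p+q+1+r$.
 Hence the differentials vanish on the part of $E^2_{n0}$ of
degree $>n+r$.
 This part survives to the limit, so it is zero.
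 Since $T_0$ is an extension of $k$ by a sum of copies of $k(-1)$,
it follows that $t_n(M)\le n+r$.
\end{proof}

\subsection{Universal Koszulity}  \label{universal}
 Let $A$ be generated by~$A_1$.
 Call an ideal \emph{linear} if it is generated by a subspace of~$A_1$.
 So $A$ is universally Koszul if and only if $\reg_AA/I\le0$ for all
linear ideals~$I$.
 This property passes to filtered inductive limits.
 Set $I:x=\{\,a\in A\mid ax\in I\,\}$.
 In the finite-dimensional case the following criterion is in
\cite{Con,MPPT}.

\begin{lem}
 The algebra $A$ is universally Koszul if and only if $I:x$ is linear
for every linear ideal $I$ and every $x\in A_1\setminus I$.
 Consequently, the quotient of a universally Koszul algebra by a linear
ideal is universally Koszul.
\end{lem}

\begin{proof}
 Consider the exact sequence
$$
 0\rarrow (A/(I:x))(-1)\rarrow A/I\rarrow A/(I+Ax)\rarrow0.
$$
 If $A$ is universally Koszul, it gives $t_1(A/(I:x))\le1$, so $I:x$
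is linear.
 Conversely, assume that all the ideals $I:x$ are linear, and that
$t_{n-1}(A/I)\le n-1$ for all linear~$I$.
 Then the sequence gives $t_n(A/(I+Ax))\le\max(t_n(A/I),n)$.
 Starting from $I=0$, we obtain $t_n(A/I)\le n$ for all finitely
generated linear ideals, and then for all linear ideals by passing to
the limit.
 The last assertion holds because the colon ideals in the quotient
algebra are the images of colon ideals in~$A$.
\end{proof}

\Section{Preliminaries on Milnor Rings}

\subsection{Differential forms}  \label{forms}
 Let $F$ be a field of characteristic~$l$.
 Let $\Omega=\bigoplus_n\Omega^n_F$ be its de~Rham algebra and
$Z\sub\Omega$ the subalgebra of closed forms.
 The Bloch--Gabber--Kato theorem \cite[Theorem~2.1]{BK} provides
an exact sequence
\begin{equation}  \label{bgk}
 0\rarrow A(F)\overset{\dlog}\rarrow\Omega\overset{\wp}\rarrow
 \Omega/d\Omega\rarrow H\rarrow0.
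\end{equation}
 Here $\wp(u\dlog y_1\dotsm\dlog y_n)=(u^l-u)\dlog y_1\dotsm\dlog y_n$,
and $H$ is defined as the cokernel.
 In particular, $A_n(F)=0$ if and only if $[F:F^l]<l^n$.
 If $F$ has no cyclic extensions of degree~$l$, then $u\mapsto u^l-u$
is surjective on~$F$, so $H=0$.

 Set $D=\Omega/Z$.
 The differential and the Cartier operator give exact sequences
\begin{equation}  \label{cartier}
 0\rarrow D(-1)\rarrow Z\rarrow\Omega\rarrow0,\qquad
 0\rarrow D(-1)\rarrow\Omega\rarrow\Omega/d\Omega\rarrow0.
\end{equation}
 Logarithmic forms are closed and fixed by the Cartier operator, so
\eqref{bgk} and~\eqref{cartier} are sequences of $A(F)$-modules, with
the usual sign rule.

\subsection{Annihilator ideals}  \label{annihilators}
 Let $c\in K^*\setminus K^{*l}$ and $L=K(\theta)$, where $\theta^l=c$.
 If $K$ contains a primitive $l$-root of unity, then the sequence
\begin{equation}  \label{cyclic}
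 A_n(L)\overset{N}\rarrow A_n(K)\overset{c}\rarrow A_{n+1}(K)
 \rarrow A_{n+1}(L)
\end{equation}
is exact, by the norm residue theorem and \cite[Proposition~2]{Pdivis}.
 For such fields the next lemma is \cite[Corollary~13]{Pdivis}.
 We recall the argument in order to cover the other fields as well.

\begin{lem}
 Assume that $K$ has no nontrivial extensions of degree $\le l/2$.
 If $\chr K=l$, assume also that $A_3(K)=0$.
 Then the ideal $\Ann(c)\sub A(K)$ is linear.
\end{lem}

\begin{proof}
 By the projection formula, $N(A(L))\sub\Ann(c)$.
 We claim that equality holds in degrees $n\ge2$.
 If $\chr K\ne l$, apply \eqref{cyclic} over $K(\mu_l)$ and take
the norm to~$K$, using that $[K(\mu_l):K]$ is prime to~$l$.
 If $\chr K=l$, only $n=2$ has to be considered, and $[K:K^l]\le l^2$.
 For a nonzero symbol $\{a,b\}$ one has $da\wedge db\ne0$, so
$K(a^{1/l},b^{1/l})=K^{1/l}$.
 This field contains~$L$, and $\{a,b\}$ is the norm of
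$\{a^{1/l},b^{1/l}\}$.
 The claim follows.

 Let $V\sub L$ be the span of the powers $\theta^i$ with $i\le l/2$.
 Since $2\dim V>l$, every element of $L^*$ is a ratio of two elements
of~$V$.
 By our assumption on~$K$, it follows that $L^*$ is generated by $K^*$
and the elements $\theta-a$ with $a\in K$.
 The symbol $\{\theta-a,\theta-b\}$ belongs to $A_1(K)A_1(L)$, by
the Steinberg relation for $(\theta-a)/(b-a)$ if $a\ne b$ and by
$\{u,u\}=\{-1,u\}$ if $a=b$.
 Hence $A_n(L)=A_{n-1}(K)A_1(L)$, as in~\cite{BT}.
 So $N(A_n(L))=A_{n-1}(K)N(A_1(L))$, and the lemma follows.
\end{proof}

\subsection{The algebra $\Lambda(K)$}  \label{lambda}
 Set $\rho=\{-1\}\in A_1(K)$.
 If $\rho=0$, then $\Lambda(K)$ is an exterior algebra.
 Otherwise $l=2$, and for any basis $\rho$,~$x_\alpha$ of $A_1(K)$
one has $\Lambda(K)=k[\rho,x_\alpha]/(x_\alpha^2+\rho x_\alpha)$.
 For a subspace $W\sub A_1(K)$ containing~$\rho$, let $\Lambda(W)$ be
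the subalgebra that it generates.
 If $x\notin W$, then $\Lambda(W+kx)$ is a free $\Lambda(W)$-module
with the basis $1$,~$x$.
 By Lemma~\ref{change} and passage to the limit,
\begin{equation}  \label{enlarge}
 \reg_{\Lambda(W')}M\le\reg_{\Lambda(W)}M\quad\text{for } W\sub W'
\end{equation}
and any $\Lambda(W')$-module~$M$.
 In particular, $\Lambda(K)$ is Koszul.

\subsection{Local and global fields}  \label{number-fields}
 We use the following facts, which are recalled with references in
\cite[Section~2]{Pos}.
 For a nonarchimedean local field, $A_3=0$, and $A_2=0$ unless
the field contains a primitive $l$-root of unity.
 In the latter case $A_2$ is one-dimensional, $\dim A_1\ge2$, and
the product on $A_1$ is nondegenerate.
 For a global field~$K$, one has $A_n(K)\simeq\bigoplus_vA_n(K_v)$ for
$n\ge3$, where $v$~runs over the real places.
 If $K$ contains a primitive $l$-root of unity, then $A_2(K)$ is
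the $l$-torsion of the Brauer group.
 Its elements are determined by their local invariants, and the sum of
these invariants is zero.

 Now let $l=2\ne\chr K$.
 Let $S$ be a finite nonempty set of places containing the archimedean
and dyadic ones and generating the class group.
 Denote by $S_f$ its nonarchimedean part, by $K_S$ the group of
$S$-units, and by $K_S^+$ the subgroup of totally positive $S$-units.
 By the unit theorem, $\dim K_S/K_S^2=\#S$.
 Hence
\begin{equation}  \label{units}
 \dim K_S^+/K_S^2\ge\#S_f.
\end{equation}
 Set $W_S=\bigoplus_{v\in S_f}K_v^*/K_v^{*2}$, with the nondegenerate
$k$-valued pairing $(u,w)=\sum_v\{u_v,w_v\}_v$.
 The map $K_S^+/K_S^2\rarrow W_S$ is injective by
\cite[Lemma~1 in Subsection~2.5]{Pos}.

\begin{lem}
 For any $u\in W_S$ there exist a place $q\notin S$ and a totally
positive element $a_q\in K^*$ whose divisor outside $S$ is~$q$ and
whose image in $W_S$ is~$u$.
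\end{lem}

\begin{proof}
 The quotient of the id\`ele group by
$K^*\prod_{v\in S}K_v^{*2}\prod_{v\notin S}\mathcal O_v^*$ is finite.
 By class field theory and Chebotarev's theorem, the class of $u^{-1}$
in this quotient is the class of a uniformizer at some place
$q\notin S$.
 This is the assertion of the lemma.
\end{proof}

\subsection{Valuations}  \label{valuations}
 In this subsection the valuation may have any rank.

\begin{lem}
 Let $K$ be a valued field whose residue field $F$ has
characteristic~$l$.
 Then $A(F)$ is the quotient of $A(K)$ by a linear ideal.
\end{lem}

\begin{proof}
 Let $\mathcal O$ be the valuation ring.
 The value group is torsion-free, so $\mathcal O^*/\mathcal O^{*l}$ is
a subspace of $A_1(K)$.
 Extend the reduction map on this subspace to a linear map
$s\colon A_1(K)\rarrow A_1(F)$.

 We check that $s(a)s(1-a)=0$ for $a\ne0,1$.
 If $a$ and $1-a$ are units, this is a Steinberg relation in~$F$.
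 If one of them has positive valuation, then $s$ kills the other.
 If $a$ has negative valuation, then $s(1-a)=s(-a)=s(a)$, and
the squares of elements of $A_1(F)$ vanish.
 Since $s$ is surjective and every Steinberg relation of $F$ lifts
to~$K$, we obtain $A(K)/(\ker s)\simeq A(F)$.
\end{proof}

\subsection{Mixed characteristic}  \label{bloch-kato}
 Let $K$ be a Henselian discrete valuation field of characteristic~$0$
containing a primitive $l$-root of unity~$\zeta$.
 Assume that its residue field $F$ has characteristic~$l$.
 Let $\pi$ be a uniformizer and $e'$ the valuation of $(\zeta-1)^l$.
 Set $U^0=A(K)$, and for $m\ge1$ let $U^m$ be the ideal generated by
the classes of the units congruent to~$1$ modulo~$\pi^m$.

 We need the following results of Bloch and Kato
\cite[Sections~4--5]{BK}; see also~\cite{Nak}.
 One has $U^mU^n\sub U^{m+n}$, and $U^m=0$ for $m>e'$.
 The algebra $\gr^0=U^0/U^1$ is $A(F)\ot\Lambda(\pi)$, where
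$\Lambda(\pi)$ is the exterior algebra on one generator.
 In the notation of~\ref{forms}, the other quotients
$\gr^m=U^m/U^{m+1}$ are
$$
 \gr^m\simeq\begin{cases}
 \Omega(-1), & 0<m<e',\ \ l\nmid m,\\
 D(-1)\ot\Lambda(\pi), & 0<m<e',\ \ l\mid m,\\
 H(-1)\ot\Lambda(\pi), & m=e'.
 \end{cases}
$$
 Here the form $u\dlog y_1\dotsm\dlog y_n$ corresponds to the symbol
$\{1+\pi^m\tilde u,\tilde y_1,\dotsc,\tilde y_n\}$, where the tilde
denotes a lift and $\pi^m$ is replaced by $(\zeta-1)^l$ when $m=e'$.
 The generator of $\Lambda(\pi)$ corresponds to multiplication
by~$\{\pi\}$.
 So the first isomorphism is one of $A(F)$-modules, and the other two
are isomorphisms of $\gr^0$-modules.

\Section{Universal Koszulity in Dimension Two}  \label{dim-two}

 The hypothesis $A_3(K)=0$ below holds for any field of characteristic
different from~$l$ and of $l$-cohomological dimension at most two.
 The hypothesis of part~(2) holds when $\chr K\ne2$ and the virtual
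$2$-cohomological dimension is at most two.

\begin{thm}
 The algebra $A(K)$ is universally Koszul in each of the following cases:
\begin{enumerate}
\item $A_3(K)=0$, and $K$ has no nontrivial extensions of degree
$\le l/2$ (the latter condition is empty for $l=2$ and $l=3$);
\item $l=2$ and $A_3(K(\sqrt{-1}))=0$;
\item $K$ is an algebraic extension of a local or global field, and
$l$~is any prime.
\end{enumerate}
 In particular, the Koszulity Conjecture and Module Koszulity
Conjecture~2 hold for these fields.
\end{thm}

\begin{proof}
 Set $A=A(K)$.
 Let $I$ be a linear ideal and $x\in A_1\setminus I$.
 By Lemma~\ref{universal}, we have to show that $I:x$ is linear.

 Part~(1): the ideal $\Ann(x)$ contains $A_2$, and it is linear by
Lemma~\ref{annihilators}.
 So $A_2=A_1\Ann(x)_1$.
 Since $I:x$ contains $\Ann(x)$, its degree~$1$ component generates all
of $A_{\ge2}$.
 Hence $I:x$ is linear.

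 Part~(2): by part~(1), we can assume that $\sqrt{-1}\notin K$.
 The sequence~\eqref{cyclic} for $c=-1$ shows that
$\rho\colon A_n\rarrow A_{n+1}$ is surjective for $n\ge2$ and injective
for $n\ge3$.
 Let $R=A/(\rho-1)$ be the inductive limit of these maps, and write
$\hat\alpha$ for the image of $\alpha\in A$ in~$R$.
 Then $A_n\rarrow R$ is surjective for $n\ge2$ and injective for
$n\ge3$.
 The relation $a^2=\rho a$ shows that $\hat a$ is an idempotent for
every $a\in A_1$.

 Let $\alpha\in(I:x)_n$ with $n\ge2$.
 Write $\alpha x=\sum_i\alpha_ia_i$, where $a_i\in I_1$ and
$\alpha_i\in A_n$.
 Choose $\beta_i\in A_n$ with
$\hat\beta_i=\hat x\hat a_i\hat\alpha_i$, and set
$\beta=\alpha-\sum_i\beta_i$.
 Then
$$
 (\hat x+\hat a_i)\hat\beta_i=0,\qquad
 \hat x\hat\beta=
 \hat x\bigl(\hat x\hat\alpha-\textstyle\sum_i\hat a_i\hat\alpha_i\bigr)=0.
$$
 By injectivity in degree $n+1$, we have $\beta_i\in\Ann(x+a_i)$ and
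$\beta\in\Ann(x)$.
 All these annihilators are contained in $I:x$, and they are linear by
Lemma~\ref{annihilators}.
 So $\alpha$ belongs to the ideal generated by $(I:x)_1$.

 Part~(3): passing to the limit, we can assume that $K$ itself is local
or global.
 The case $l=2$ is covered by part~(2), so let $l$ be odd.
 Then $A_3=0$, and as in part~(1) it suffices to prove that
$A_2=A_1\Ann(c)_1$ for all $c\in K^*\setminus K^{*l}$.
 If $l=\chr K$, then $A_2=0$.
 For a local field, $c\in\Ann(c)$ and $cA_1=A_2$.

 Let $K$ be global with $l\ne\chr K$, and let $\alpha\in A_2$.
 Let $S$ be the finite set of places where $\alpha$ is nonzero.
 These places are nonarchimedean, and $\mu_l\sub K_v$ for $v\in S$.
 Set $L=K(\sqrt[l]{c})$.
 For $v\in S$, the norm group of $L\ot_KK_v$ contains~$c$, and it is
all of $K_v^*$ if $c\in K_v^{*l}$.
 So it is never contained in $K_v^{*l}$.
 By weak approximation, there is $a\in N(L^*)$ which is not an $l$-th
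power at any $v\in S$.
 Note that $a\in\Ann(c)$.

 Set $K'=K(\mu_l)$.
 The extension $K'(\sqrt[l]{a})$ splits the Brauer class $\alpha_{K'}$
at every place, hence it splits it globally.
 Therefore $\alpha_{K'}=\{a,b\}$ for some $b\in K'^*$.
 Taking the norm, we get $[K':K]\,\alpha=\{a,N(b)\}$, and $[K':K]$ is
prime to~$l$.
\end{proof}

\begin{rem}
 The proof of part~(1) shows that for any field with $A_3(K)=0$,
universal Koszulity is equivalent to the linearity of $\Ann(c)$ for all
nonzero $c\in A_1(K)$.
 Hence it is also equivalent to the assertion of Module Koszulity
Conjecture~2.
 Thus the only missing step for $l\ge5$ is the removal of the condition
on small extensions from Lemma~\ref{annihilators}.
 We do not know whether this is possible.
\end{rem}

\Section{Counterexamples in Dimension Three}  \label{dim-three}

 Fix a power $q\ge3$ of the prime~$l$.
 Let $\kappa$ be a field containing~$\F_q$, and let $F$ be a separable
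algebraic extension of the rational function field $\kappa(x,y,z)$.
 Set
$$
 \Sigma=\F_q^*\cup\{y,z\}\sub F,\qquad a_s=x-s^q\quad(s\in\Sigma).
$$

\begin{prop}
 Let $I\sub A(F)$ be the ideal generated by the $q+1$ classes $\{a_s\}$.
 Then $\Tor^{A(F)}_{1,3}(k,I)\ne0$.
 So the algebra $A(F)$ is not universally Koszul.
\end{prop}

\begin{proof}
 The forms $\dlog a_s=dx/a_s$ are linearly independent over~$k$, so
the classes $\{a_s\}$ are minimal generators of~$I$.
 We will construct a relation $\sum_s\{a_s\}\alpha_s=0$ with
$\alpha_s\in A_2(F)$ that does not follow from the relations with
coefficients in $A_1(F)$.
 Let $\bar d$ and $\overline{\dlog}$ denote the differential and
the logarithmic differential relative to $\kappa(x)$.
 So $\Omega^1_{F/\kappa(x)}$ has the basis $dy$,~$dz$, and
$\bar da_s=0$.

 Let $P(T)=(T^{q-1}-1)(T-y)(T-z)$ be the polynomial with the set of
roots~$\Sigma$.
 For $\lambda\in\F_q^*$ one has
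$P'(\lambda)=-\lambda^{-1}(y-\lambda)(z-\lambda)$, while
$$
 P'(y)=(y^{q-1}-1)(y-z),\qquad P'(z)=(z^{q-1}-1)(z-y).
$$
 By Lagrange interpolation, $\sum_ss^j/P'(s)=0$ for $0\le j<q$.
 By the Vandermonde determinant, the vector $(1/P'(s))_s$ spans
the space of solutions of these $q$ linear equations.

\medskip
 First we construct the relation.
 Set
$$
 \alpha_\lambda=\Bigl\{\frac{y-\lambda}{y},\frac{z-\lambda}{z-x}\Bigr\},
 \quad
 \alpha_y=\Bigl\{\frac{x-y}{y^q-y},\frac{z-y}{z-x}\Bigr\},\quad
 \alpha_z=\Bigl\{\frac{y-z}{y},\frac{x-z}{z^q-z}\Bigr\}.
$$
 In each of these symbols $\{f,g\}$, either $f$ does not depend on~$z$
or $g$ does not depend on~$y$.
 So its image under $\overline{\dlog}$ is
$(\partial_yf/f)(\partial_zg/g)\,dy\wedge dz$.
 The coefficients are, respectively,
\begin{gather*}
 \frac{\lambda}{y(y-\lambda)}\cdot\frac{\lambda-x}{(z-\lambda)(z-x)},
 \qquad
 \frac{x-y^q}{(x-y)(y^q-y)}\cdot\frac{y-x}{(z-y)(z-x)},\\
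 \frac{z}{y(y-z)}\cdot\frac{x-z^q}{(x-z)(z^q-z)}.
\end{gather*}
 In all three cases this says that
\begin{equation}  \label{alpha}
 \overline{\dlog}\,\alpha_s=
 \frac{a_s}{P'(s)}\cdot\frac{dy\wedge dz}{y(z-x)}\ne0.
\end{equation}
 Consequently, over the field $\F_q(x,y,z)$ we have
$$
 \dlog\sum_s\{a_s\}\alpha_s=
 \sum_s\frac1{P'(s)}\cdot\frac{dx\wedge dy\wedge dz}{y(z-x)}=0.
$$
 By~\eqref{bgk}, $\sum_s\{a_s\}\alpha_s=0$ over this field, and hence
over~$F$.

\medskip
 Now let $\sum_s\{a_s,g_s\}=0$ be any relation with $g_s\in F^*$.
 We will show that $\bar dg_s=0$ for all~$s$.
 Then any relation $(\beta_s)$ with $\beta_s\in A_2(F)$ generated by
such relations satisfies $\overline{\dlog}\,\beta_s=0$.
 In view of~\eqref{alpha}, this will finish the proof.

 Consider the closed relative forms
$\eta_s=a_s^{-1}\,\overline{\dlog}\,g_s$.
 We claim that
\begin{equation}  \label{moments}
 \textstyle\sum_ss^j\eta_s=0\quad\text{for } 0\le j<q.
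\end{equation}
 For $j=0$, this follows by applying $\dlog$ to the given relation.
 Suppose that \eqref{moments} holds for the exponent $lj$, where
$0\le j<q/l$.
 Let $\partial$ be one of $\partial_y$,~$\partial_z$, and set
$u_s=\partial g_s/g_s$.
 Then $\sum_ss^{lj}a_s^{-1}u_s=0$.
 Since $\partial^l=0$, Jacobson's formula for logarithmic derivatives
reads $\partial^{l-1}u_s=-u_s^l$.
 The coefficients $s^{lj}a_s^{-1}$ are killed by~$\partial$, so
applying $\partial^{l-1}$ gives $\sum_ss^{lj}a_s^{-1}u_s^l=0$.
 Substituting $a_s^{-1}=a_s^{-l}\sum_{m=0}^{l-1}x^{l-1-m}s^{qm}$,
we get
$$
 \sum_{m=0}^{l-1}x^{l-1-m}
 \Bigl(\sum_ss^{j+mq/l}a_s^{-1}u_s\Bigr)^l=0.
$$
 The elements $1,x,\dotsc,x^{l-1}$ are linearly independent over~$F^l$.
 So \eqref{moments} holds for all the exponents $j+mq/l$ with
$0\le m<l$.
 Starting from $j=0$, we obtain successively all the multiples of $q/l$,
of $q/l^2$, and so on, that are less than~$q$.
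 This proves~\eqref{moments}.

 It follows that $\eta_s=\omega/P'(s)$ for a single relative
$1$-form~$\omega$.
 Applying $\bar d$ to the equations~\eqref{moments} with $j=1$ and
$j=q-1$, we find
$$
 dy\wedge\eta_y+dz\wedge\eta_z=0,\qquad
 y^{q-2}dy\wedge\eta_y+z^{q-2}dz\wedge\eta_z=0.
$$
 Since $q\ge3$, one has $y^{q-2}\ne z^{q-2}$.
 Hence $dy\wedge\omega=dz\wedge\omega=0$, so $\omega=0$ and
$\bar dg_s=0$ for all~$s$.
\end{proof}

\begin{thm}
 Let $K$ be a finitely generated field of transcendence degree $n\ge3$
over an algebraically closed field $C$ of characteristic~$0$.
 Then the algebra $\KM(K)/l$ is not universally Koszul for any
prime~$l$.
\end{thm}

\begin{proof}
 Extend the $l$-adic valuation of $\Q$ to a valuation $v$ of~$C$.
 Its residue field $\kappa$ is algebraically closed of
characteristic~$l$.
 The Gauss extension of~$v$ to $C(t)=C(t_1,\dotsc,t_n)$ has the residue
field $\kappa(t)=\kappa(t_1,\dotsc,t_n)$.
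 Let $C(t)^h$ be the Henselization.

 Write $K=C(\tau_1,\dotsc,\tau_n,\theta)$, where $f(\tau,\theta)=0$ for
an irreducible polynomial $f\in C[\tau,T]$.
 Translating the coordinates and rescaling~$f$, we can assume that
$f(0,0)=0$ and $\partial_Tf(0,0)=1$.
 Choose $\epsilon\in C^*$ with $v(\epsilon)>0$ and
$v(\epsilon b)>0$ for all the coefficients $b$ of~$f$.
 Then the polynomial $\epsilon^{-1}f(\epsilon^2t,\epsilon T)$ has
integral coefficients and reduces to~$T$.
 So it has a root in $C(t)^h$, and the rule
$\tau_i\mapsto\epsilon^2t_i$ extends to an embedding
$K\rarrow C(t)^h$.
 The image contains $C(t)$, hence the induced valuation of $K$ has
the residue field $\kappa(t)$.

 By Lemma~\ref{valuations}, $A(\kappa(t))$ is the quotient of $A(K)$ by
a linear ideal.
 It is not universally Koszul, by the Proposition applied over
the ground field $\kappa(t_4,\dotsc,t_n)$.
 It remains to use Lemma~\ref{universal}.
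\end{proof}

 Combining this with Theorem~\ref{dim-two}, we obtain a complete answer
for complex varieties and small primes.

\begin{cor}
 Let $X$ be an irreducible complex variety and $l=2$ or~$3$.
 Then the algebra $H^*(G_{\C(X)},\Z/l)$ is universally Koszul if and
only if\/ $\dim X\le2$. \qed
\end{cor}

\Section{Module Koszulity for Global Fields}  \label{global}

\begin{thm}
 Let $K$ be an algebraic extension of a global field and $l$~be any
prime.
 Then $A_+(K)$ is a Koszul module over $\Lambda(K)$.
\end{thm}

\begin{proof}
 All the cases except $l=2$, \ $\sqrt{-1}\notin K$ are proved in
\cite[Sections~4 and~7]{Pos}.
 So we consider this case.
 Passing to the limit, we can assume that $K$ is global.

 By weak approximation, there is an exact sequence of
$\Lambda(K)$-modules
$$
 0\rarrow M\rarrow A_+(K)\rarrow
 \textstyle\bigoplus_{v\text{ real}}A_+(K_v)\rarrow0.
$$
 Here $M=M_1\oplus M_2$ by~\ref{number-fields}.
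 Each module $A_+(K_v)$ is free over $k[\rho]$ on one generator of
degree~$1$, so it is Koszul over $\Lambda(K)$ by~\eqref{enlarge}.
 It remains to prove that $M$ is Koszul.

 Consider the sets $S$ as in~\ref{number-fields} that contain a fixed
nondyadic finite place $v_0$ at which $-1$ is not a square.
 Set $M(S)_1=K_S^+/K_S^2$, and let $M(S)_2\sub M_2$ consist of
the classes that vanish outside~$S_f$.
 Then $M(S)$ is a module over $\Lambda(K_S/K_S^2)$, and $M$ is the union
of these modules.
 So it suffices to show that every $S$ is contained in a set $S'$ for
which $M(S')$ is Koszul.

 We will find $S'$ and $c\in K_{S'}$, with $\{c\}\ne0,\rho$, such that
\begin{equation}  \label{onto}
 \{c\}M(S')_1=M(S')_2=\{-c\}M(S')_1.
\end{equation}
 This is enough.
 Indeed, the elements $a=\{c\}$ and $b=\{-c\}$ generate the subalgebra
$B=k[a,b]/(ab)$, which contains~$\rho$.
 The module $k$ has the resolution
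$\dotsb\to B(-2)^2\to B(-1)^2\to B$, where the last map is $(a,b)$ and
the other maps are diagonal matrices with the entries $a$ and~$b$.
 So \eqref{onto} implies $\Tor^B_{i,i+2}(k,M(S'))=0$ for all~$i$.
 The groups of higher internal degree vanish because $M_3=0$.
 Thus $\reg_BM(S')\le1$, and we apply~\eqref{enlarge}.

\medskip
 Call an element $w\in W_S$ \emph{admissible} if $w_v$ differs from
the classes of $1$ and~$-1$ for all $v\in S_f$.
 Such elements exist, and $-w=(-w_v)_v$ is admissible along with~$w$.
 Let $\delta(w)$ be the dimension of the cokernel of the map
$$
 \phi_w\colon M(S)_1\rarrow k^{S_f},\qquad
 m\longmapsto(\{w_v,m\}_v)_v.
$$
 We claim that if $\delta(w)>0$, then one can add a place to~$S$ and
extend $w$ admissibly so that $\delta(w)$ decreases and $\delta(-w)$
does not increase.
 This is a version of the familiar rank-lowering argument for R\'edei
matrices and Selmer groups.

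 By~\eqref{units}, the kernel of $\phi_w$ contains a nonzero
element~$m_0$.
 Its image in $W_S$ is nontrivial.
 This image is not the class of~$-1$ either, because $w_{v_0}$ has odd
valuation and so $\{w_{v_0},-1\}_{v_0}\ne0$.
 Choose a nonzero vector $\epsilon\in k^{S_f}$ orthogonal to the image
of~$\phi_w$, and set $w^\epsilon=(w_v^{\epsilon_v})_v\in W_S$.
 By admissibility, $w^\epsilon$ also differs from the classes of
$1$ and~$-1$.
 Two nonzero vectors over $\Z/2$ are either equal or independent.
 Applying this in $W_S/\langle-1\rangle$, we find $u\in W_S$ with
$$
 (u,-1)=0,\qquad (u,m_0)=(u,w^\epsilon)=1.
$$
 Let $q$ and $a_q$ be as in Lemma~\ref{number-fields}.
 By reciprocity, $\{a_q,m\}_q=(u,m)$ for all $m\in K_S$.
 In particular, $-1$ is a square at~$q$.

 Add $q$ to~$S$, and let $w_q$ be either of the two square classes of
odd valuation.
 Then $-w_q=w_q$, and the space $M(S)_1$ acquires one new basis
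vector~$a_q$.
 So the matrix of $\phi_{\pm w}$ is bordered by the row
$m\mapsto(u,m)$, the column $(\{\pm w_v,u_v\}_v)_v$, and the corner
entry $\{w_q,a_q\}_q$.
 The corner entry takes both values as $w_q$ varies.

 For $\phi_w$, the new row does not vanish on~$m_0$, and the new column
is not orthogonal to~$\epsilon$.
 So they lie outside the old row space and column space, respectively.
 Hence the rank increases by~$2$ for either corner entry, and
$\delta(w)$ decreases by~$1$.
 For $\phi_{-w}$, as for any bordered matrix, at least one of the two
corner entries makes the rank increase.
 With this choice of~$w_q$, the number $\delta(-w)$ does not increase.
 The claim is proved.

 Applying the claim repeatedly to $w$ and to~$-w$, we arrive at a set
$S$ and an element $w\in W_S$ with $\delta(w)=\delta(-w)=0$.
 By Lemma~\ref{number-fields}, there is an element $c\in K^*$ with
the image~$w$ in $W_S$ whose divisor outside $S$ is a single
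place~$p$.
 Set $S'=S\cup\{p\}$.
 By the reciprocity law, the local invariants at the places of $S_f$
define an injective map $M(S')_2\rarrow k^{S_f}$.
 Its compositions with the multiplications by $\{\pm c\}$ on $M(S)_1$
are the surjective maps $\phi_{\pm w}$.
 This proves~\eqref{onto}.
\end{proof}

\Section{Koszulity in Equal and Mixed Characteristic}  \label{mixed}

 Let $F$ be a field of characteristic~$l$.
 We use the notation of~\ref{forms}.
 Choose an $l$-basis $\{x_\alpha\}$ of~$F$, and let
$E\sub\Lambda(F)$ be the exterior algebra on the classes of
the~$x_\alpha$.

\begin{thm1}
 Assume that $F$ has no cyclic extensions of degree~$l$.
 Then the algebra $A(F)$ is Koszul, the $\Lambda(F)$-module $A_+(F)$ is
Koszul, and the ideal generated by any element of $A_1(F)$ is a Koszul
$A(F)$-module.
\end{thm1}

\begin{proof}
 Set $A=A(F)$.
 One has $\Omega=\bigoplus_mF^lx^m\ot_kE$, where $x^m$ runs over
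the monomials in the $x_\alpha$ with exponents $0\le m_\alpha<l$.
 On the summand indexed by~$m$, the differential is the multiplication
by $\xi_m=\sum_\alpha m_\alpha\{x_\alpha\}$.
 So $\Omega$ is a free $E$-module generated in degree~$0$, and
$\Omega/d\Omega$ is a direct sum of copies of the modules $E/(\xi_m)$.
 Both have regularity~$0$.
 Since $H=0$, the sequence~\eqref{bgk} gives $\reg_EA\le1$.
 The first two assertions now follow from Lemma~\ref{change}
and~\eqref{enlarge}.

 Let $c\in A_1$ be nonzero.
 We can choose the $l$-basis so that $c$ is the class of one of its
elements.
 Regard the terms of~\eqref{bgk} as complexes whose differential is
the multiplication by~$c$.
 The complex $\Omega$ is acyclic.
 So is $E/(\xi_m)$, unless $\xi_m$ is a nonzero multiple of~$c$, in
which case its homology is $E/(c)$.
 By the long exact sequence, $Q=\Ann(c)/(c)$ is a direct sum of copies
of the $E$-module $(E/(c))(-1)$.
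 Hence $\reg_AQ\le\reg_EQ\le1$.

 The exact sequences of $A$-modules
\begin{gather*}
 0\rarrow(A/\Ann(c))(-1)\rarrow A\rarrow A/(c)\rarrow0,\\
 0\rarrow Q\rarrow A/(c)\rarrow A/\Ann(c)\rarrow0
\end{gather*}
give $t_i(A/(c))\le1+\max(t_{i-1}(A/(c)),t_{i-2}(Q))$ for $i\ge1$.
 By induction, $t_i(A/(c))\le i$.
\end{proof}

\begin{lem}
 Let $F$ be any field of characteristic~$l$, and let $B$ be either
$A(F)$ or $\Lambda(F)$.
 Assume that $B$ is Koszul and $\reg_BA(F)\le1$.
 Then the $B$-modules $\Omega$, $D$, and $H$ have regularity~$\le0$.
\end{lem}

\begin{proof}
 For $\Omega$ we use Herzog's argument for algebra
retracts~\cite{Her}.
 Set $B_F=B\ot_kF$ and $E_F=E\ot_kF$.
 The composition $E_F\rarrow B_F\rarrow\Omega$ is an isomorphism.
 Let $P$ be the minimal free resolution of $\Omega$ over $B_F$, and
$Q$ the minimal free resolution of $F$ over~$E_F$.
 Then $P\ot_{E_F}Q$ is a minimal complex of free $B_F$-modules.
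 It is quasi-isomorphic to $\Omega\ot_{E_F}Q=Q$, so it resolves~$F$.
 Hence
$$
 \Tor^{B_F}(F,F)\simeq\Tor^{B_F}(F,\Omega)\ot_F\Tor^{E_F}(F,F).
$$
 Since $B$ is Koszul and $\Tor^{B_F}(F,\Omega)=\Tor^B(k,\Omega)$, we
conclude that $\reg_B\Omega\le0$.

 The sequence $0\to Z\to\Omega\to D\to0$ and the first sequence
in~\eqref{cartier} now give
$$
 t_i(D)\le\max(i,t_{i-1}(Z))\le\max(i,t_{i-1}(D)+1).
$$
 By induction, $\reg_BD\le0$.
 The second sequence in~\eqref{cartier} shows that
$\reg_B\Omega/d\Omega\le0$.
 Finally, by~\eqref{bgk},
$t_i(H)\le\max(t_i(\Omega/d\Omega),t_{i-1}(\Omega),t_{i-2}(A(F)))\le i$.
\end{proof}

\begin{thm2}
 Let $K$ be a Henselian discrete valuation field of characteristic~$0$
containing a primitive $l$-root of unity, whose residue field $F$ has
characteristic~$l$.
\begin{enumerate}
\item If the algebra $A(F)$ is Koszul, then so is $A(K)$.
\item Assume that $l$~is odd or $\sqrt{-1}\in K$.
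 If $A_+(F)$ is a Koszul module over $\Lambda(F)$, then $A_+(K)$ is
a Koszul module over $\Lambda(K)$.
\end{enumerate}
\end{thm2}

\begin{proof}
 Set $B=A(F)$ in part~(1) and $B=\Lambda(F)$ in part~(2).
 In both cases the Lemma applies.
 The algebra $B'=B\ot\Lambda(\pi)$ is Koszul and acts on
the quotients $\gr^m$ of~\ref{bloch-kato}.
 We claim that $\reg_{B'}\gr^m\le1$ for all~$m$.
 If $0<m<e'$ and $l\nmid m$, then
$\reg_{B'}\gr^m\le\reg_B\Omega(-1)\le1$ by Lemma~\ref{change}.
 In the other cases $\gr^m\simeq B'\ot_BM$, where $M$ is $A(F)$,
$D(-1)$, or $H(-1)$.
 Then $\reg_{B'}\gr^m=\reg_BM\le1$.

 Part~(1): by Lemma~\ref{change} applied to the morphism
$B'\rarrow\gr\,A(K)$, the algebra $\gr\,A(K)$ is Koszul.
 The filtration is finite, so $A(K)$ is Koszul.

 Part~(2): lift a basis of $A_1(F)$ to units of~$K$, and let
$W\sub A_1(K)$ be spanned by these units and~$\pi$.
 Then $B'\simeq\Lambda(W)$, and the ideals $U^m$ form a finite
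filtration of $A(K)$ by $\Lambda(W)$-submodules.
 So $\reg_{\Lambda(W)}A(K)\le1$, and we apply~\eqref{enlarge}.
\end{proof}

\begin{cor}
 Let $K$ and $F$ be as in Theorem~2.
 The Koszulity Conjecture holds for $K$ if $F$ has no cyclic extensions
of degree~$l$, or if\/ $[F:F^l]\le l$, or if\/ $l\le3$ and\/
$[F:F^l]=l^2$.
 In the first case Module Koszulity Conjecture~1 holds as well.
\end{cor}

\begin{proof}
 The first case follows from Theorems~1 and~2.
 In the second case $A_2(F)=0$, so $A(F)$ is Koszul.
 In the third case $A_3(F)=0$, so $A(F)$ is Koszul by
Theorem~\ref{dim-two}(1).
\end{proof}

\begin{rem}
 Let $F$ be the separable closure of
$\overline{\F}_l(t_1,\dotsc,t_n)$ with $n\ge3$, and let $K$ be as in
Theorem~2.
 Then $A_{n+1}(K)\ne0$, and $A(K)$ is Koszul by the Corollary.
 It is not universally Koszul, by Proposition~\ref{dim-three} and
Lemmas~\ref{universal} and~\ref{valuations}.
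 Likewise, Theorem~1 shows that over $F$ itself the principal linear
ideals are Koszul while some other linear ideals are not.
 So the failure of universal Koszulity found in
Section~\ref{dim-three} is compatible with Positselski's conjectures.
\end{rem}

\end{document}
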